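\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Zplus}{{\mathbb{Z}^+}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\ol}{\overline}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\mon}[1]{\calV(#1)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption*}{Assumption}
\newtheorem{subsec}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title[Projective modules and separated graphs]{Projective modules over Leavitt path algebras of separated graphs: an elementary approach}
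\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Ara and Goodearl that the monoid of finitely generated projective modules over a Cohn-Leavitt algebra $CL_K(E,C,S)$ is naturally isomorphic to the graph monoid $M(E,C,S)$. The field and the separated graph are arbitrary. Bergman's theory of coproducts and universal constructions is not used; its place is taken by a count of the leading words of a submodule. The algebras are also shown directly to be hereditary, which yields an elementary proof that every conical abelian monoid is realized by a hereditary algebra.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

It is easy to present an algebra over which two prescribed projective modules are isomorphic. It is much harder to show that the presentation creates no unintended projective modules and no unintended isomorphisms. The second of these problems goes back to Leavitt's work \cite{Lea} on rings $R$ with $R^m\cong R^n$. Bergman solved both in great generality \cite{Berg1}, \cite{Berg2}, and Ara, Moreno, and Pardo applied his results to find the monoid $\mon{L_K(E)}$ of finitely generated projective modules over the Leavitt path algebra of a row-finite graph \cite[Theorem 3.5]{AMP}.

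\smallskip

In \cite{AG}, Ara and Goodearl attached an algebra $CL_K(E,C,S)$ and an abelian monoid $M(E,C,S)$ to each separated graph $(E,C)$ with a distinguished family $S$ of finite members of $C$. Their main theorem \cite[Theorem 4.3]{AG} is a natural isomorphism
$$M(E,C,S)\cong \mon{CL_K(E,C,S)}.$$
It is through this isomorphism that their results on realization, refinement, and order-ideals become statements about algebras. They obtain it from \cite[Theorems 5.1, 5.2]{Berg2}, which describe the effect on $\calV$ of adjoining a universal idempotent or a universal isomorphism. Those theorems in turn rest on the structure theory in \cite{Berg1} for submodules of, and surjections between, induced modules over a coproduct of rings, and that is where the difficulty of the proof lies. The later treatments and generalizations known to us, such as \cite{Pre} and \cite{HLP}, depend on the same results.

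\smallskip

Our purpose is to prove the theorem, in its full generality, from the defining relations and linear algebra. Three observations make this possible. First, one can work over the Cohn path algebra, where a generator times a basis word is a basis word or zero, and impose the remaining relations at the very end. Second, over that algebra the leading words of a submodule already display its decomposition into cyclic projective modules. Third, an isomorphism $F\to F'$ need not be factored into elementary transformations, as it is in \cite{Berg1}. Instead we keep its graph $N\subseteq F\oplus F'$ fixed and vary the ordering of the words. At one extreme the leading words of $N$ are the words of $F$, and at the other they are the words of $F'$. A dimension count shows that each intermediate change is accounted for by the relations of the graph monoid.

\begin{subsec}
{\bf Contents.} Section \ref{sect:algebras} recalls the definitions and reduces the problem to finite graphs. Sections \ref{sect:submodules} and \ref{sect:isomorphisms} form the core of the paper. They treat submodules (Proposition \ref{submodules}) and isomorphisms (Proposition \ref{isomorphisms}) over the Cohn path algebra of a finite separated graph. The main theorem is deduced in Section \ref{sect:VCL} (Theorem \ref{main}). Section \ref{sect:hereditary} is not needed for that theorem. In it we reprove that $CL_K(E,C,S)$ is hereditary (Theorem \ref{hereditary}), and we recover the realization of conical monoids (Corollary \ref{realization}).
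\end{subsec}

\begin{subsec}
No result from the papers cited here is used in the proofs, but several ideas are borrowed. The method of Section \ref{sect:submodules} is the Schreier technique of Lewin \cite{Lew}. \'Anh and Siddoway \cite{AS}, following Rosenmann and Rosset \cite{RR}, have combined that technique with flat localization to determine the projective modules and the module type of the Leavitt algebra $L_K(1,n)$ without Bergman's theorems; theirs is the closest direct argument we know. Leading terms are also the basic tool of \cite{Berg1}, and the spaces $N_{d,X}$ in Lemma \ref{ties} correspond to Bergman's notion of a pure element. Passing between two term orders through a chain of adjacent ones is the idea of the Gr\"obner walk of Collart, Kalkbrener, and Mall \cite{CKM}. The reduction to finite graphs follows \cite{AMP} and \cite{AG}, and Section \ref{sect:VCL} uses arguments of a kind familiar from the theory of trace ideals; compare \cite{AF}, \cite{HP}. What we believe to be new is the counting argument of Section \ref{sect:isomorphisms} and the resulting proof. We do not reprove Bergman's theorems themselves, which allow an arbitrary base algebra.
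\end{subsec}

\begin{subsec} \label{V}
For a ring $R$, possibly without identity, $\mon{R}$ is the monoid of equivalence classes $[p]$ of idempotent matrices over $R$, under block sum. Here $p$ and $q$ are equivalent if $p=xy$ and $q=yx$ for some matrices $x$, $y$. An idempotent matrix, or an equivalence between two of them, involves finitely many elements and equations, so $\calV$ preserves direct limits. When $R$ is unital, we identify $\mon{R}$ with the monoid of isomorphism classes of finitely generated projective $R$-modules.

We fix a field $K$. Modules are left modules, and $\Zplus=\{0,1,2,\dots\}$. A graph $E=(E^0,E^1,s,r)$ is directed and may have any cardinality.
\end{subsec}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebras and the monoids}
\label{sect:algebras}

The definitions in this section are those of \cite{AG}.

\begin{definition}
A \emph{separated graph} $(E,C)$ consists of a graph $E$ and a family $C=\bigsqcup_{v\in E^0}C_v$, where $C_v$ partitions $s^{-1}(v)$ into nonempty sets. We write $X_e$ for the member of $C$ containing an edge $e$, and we put $s(X)=v$ for $X\in C_v$. A \emph{letter} is a symbol $e$ or $e^*$ with $e\in E^1$, and we put $s(e^*)=r(e)$ and $r(e^*)=s(e)$.

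Let $S$ be a set of finite members of $C$. The \emph{Cohn-Leavitt algebra} $CL_K(E,C,S)$ is the $K$-algebra generated by the vertices and the letters, with relations
\begin{enumerate}
\item[] (V)\ \ $vv'=\delta_{v,v'}v$ for $v,v'\in E^0$;
\item[] (E)\ \ $s(a)a=a=ar(a)$ for each letter $a$;
\item[] (SCK1)\ \ $e^*f=\delta_{e,f}r(e)$ for $e,f\in X\in C$;
\item[] (SCK2)\ \ $s(X)=\sum_{e\in X}ee^*$ for $X\in S$.
\end{enumerate}
The choice $S=\emptyset$ gives the \emph{Cohn path algebra} $C_K(E,C)$, and the largest choice of $S$ gives the \emph{Leavitt path algebra} $L_K(E,C)$.
\end{definition}

\begin{definition} \label{defM}
For a finite set $Z$ of edges, put $\bfr(Z)=\sum_{e\in Z}r(e)$. The abelian monoid $M(E,C,S)$ is generated by $E^0$ and symbols $q'_Z$, one for each nonempty finite subset $Z$ of a member of $C$, with relations
\begin{enumerate}
\item $s(X)=\bfr(Z)+q'_Z$ for $Z\subseteq X\in C$;
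\item $q'_{Z_1}=\bfr(Z_2\setminus Z_1)+q'_{Z_2}$ for $Z_1\subsetneq Z_2\subseteq X\in C$;
\item $q'_X=0$ for $X\in S$.
\end{enumerate}
By (SCK1), the elements $ee^*$ for $e\in X$ are orthogonal idempotents lying under $s(X)$, and $[ee^*]=[r(e)]$. Thus $q_Z:=s(X)-\sum_{e\in Z}ee^*$ is an idempotent, and there is a monoid homomorphism
$$\Gamma=\Gamma(E,C,S)\colon M(E,C,S)\longrightarrow\mon{CL_K(E,C,S)},\qquad v\mapsto[v],\quad q'_Z\mapsto[q_Z].$$

A \emph{morphism} $\phi\colon(E,C,S)\to(E',C',S')$ is a graph morphism which is injective on vertices, maps each member of $C$ injectively into a member of $C'$, and maps each member of $S$ onto a member of $S'$. Applying $\phi$ to generators gives a homomorphism of algebras and a homomorphism of monoids. These send $q_Z$ to $q_{\phi(Z)}$ and $q'_Z$ to $q'_{\phi(Z)}$, so $\Gamma$ is a natural transformation.
\end{definition}

\begin{lemma} \label{finite}
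If $\Gamma$ is bijective for all finite graphs, then it is bijective for all graphs.
\end{lemma}

\begin{proof}
For a finite subgraph $G$ of $E$, let $C_G$ consist of the nonempty sets $X\cap G^1$ with $X\in C$, and let $S_G=\{X\in S\mid X\subseteq G^1\}$. The sets of generators and relations of $CL_K(G,C_G,S_G)$ increase with $G$, and their unions present $CL_K(E,C,S)$. Hence the latter algebra is the direct limit of the former ones. The same reasoning applies to the monoids. By \S\ref{V}, the map $\Gamma(E,C,S)$ is therefore the direct limit of the maps $\Gamma(G,C_G,S_G)$.
\end{proof}

\begin{assumption*}
From here to the end of Section \ref{sect:isomorphisms}, the graph $E$ is finite and $A:=C_K(E,C)$. This algebra has the identity $\sum_{v\in E^0}v$.
\end{assumption*}

\begin{definition} \label{types}
The elements of $T:=E^0\sqcup C$ are called \emph{types}. Put $p_v=v$ and $s(v)=v$ for $v\in E^0$, and $p_X=q_X$ for $X\in C$. Let $\Zplus T\subseteq\Z T$ be the free abelian monoid and the free abelian group on $T$, and let $\sim$ be the congruence on $\Zplus T$ generated by
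$$s(X)\sim X+\bfr(X)\qquad(X\in C).$$
Relation (2) of Definition \ref{defM} eliminates the generators $q'_Z$ with $Z\subsetneq X$. Writing $X$ for $q'_X$, we find that $M(E,C,S)$ is the quotient of $\Zplus T/{\sim}$ by the relations $X=0$ for $X\in S$, and that $\Gamma(t)=[p_t]$ for all $t\in T$.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Submodules}
\label{sect:submodules}

In this section we give each module $Ap_t$ a basis in the shape of a rooted tree, and we use these bases to decompose submodules.

\begin{definition} \label{words}
A \emph{standard module} is a finite direct sum $F=\bigoplus_{i\in I}Ap_{t_i}$ with $t_i\in T$, taken together with this decomposition. Its \emph{weight} is $\wt(F):=\sum_i t_i\in\Zplus T$. Let $g_i$ denote the generator $p_{t_i}$ of the $i$th summand.

The \emph{words} of $F$ are certain formal expressions $w=a_n\cdots a_1g_i$, where the $a_j$ are letters. We call $n$ the \emph{length} and $i$ the \emph{index} of $w$. Each word has a type $t(w)$, and a \emph{source} $s(w):=s(t(w))$. The definition is recursive. Each $g_i$ is a word of type $t_i$, and if $w$ is a word, then so are its \emph{children}:
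\begin{enumerate}
\item $ew$, of type $X_e$, for each edge $e$ with $r(e)=s(w)$;
\item $e^*w$, of type $r(e)$, for each edge $e$ with $s(e)=s(w)$ and $X_e\ne t(w)$.
\end{enumerate}
We call $w$ the \emph{parent} of these words.
\end{definition}

The next lemma is a version for modules of \cite[Proposition 2.4]{AG}, proved by van der Waerden's device.

\begin{lemma} \label{basis}
The words form a $K$-basis of $F$. For a vertex $v$, a letter $a$, and a word $w$, we have $v\cdot w=\delta_{v,s(w)}w$ and
\begin{equation} \label{action}
a\cdot w=\begin{cases} aw &\text{if $aw$ is a child of $w$,}\\ u &\text{if $a=e^*$ and $w=eu$ for an edge $e$,}\\ 0 &\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The formulas hold in $F$ by the defining relations and the equations $e^*q_X=0$ for $e\in X$. Hence the words span $F$. The same formulas define operators on the vector space $W$ which has the formal words as a basis, and these operators visibly satisfy (V) and (E). They satisfy (SCK1) because, for $e,f\in X$, the operator $f$ takes each word $u$ with source $r(f)$ to the word $fu$ of type $X$, which $e^*$ takes to $\delta_{e,f}u$. Thus $W$ is an $A$-module, and $p_{t_i}g_i=g_i$ in $W$. The resulting homomorphism $F\to W$ sends each word to the corresponding basis vector, so the words are linearly independent in $F$.
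\end{proof}

\begin{definition} \label{order}
Fix a total order on the letters once and for all. Given a standard module $F$, choose integers $\deg(g_i)$ and a total order on $I$, and put $\deg(a_n\cdots a_1g_i)=n+\deg(g_i)$. Compare words first by degree, then by index, and finally lexicographically. Each word has only finitely many predecessors. The \emph{leading word} of a nonzero element of $F$ is the largest word occurring in it.

A child is larger than its parent, and if $u<w$ have children $au$ and $aw$, then $au<aw$. So \eqref{action} yields the following rule:
\begin{enumerate}
\item[$(*)$] If $x$ has leading word $w$ and $aw$ is a child of $w$, then $ax$ has leading word $aw$.
\end{enumerate}

Now let $N$ be a submodule of $F$, and let $\Lambda$ be the set of leading words of its nonzero elements. By $(*)$, the children of a word in $\Lambda$ lie in $\Lambda$. A \emph{root} of $N$ is a word in $\Lambda$ which has no parent in $\Lambda$.
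\end{definition}

\begin{proposition} \label{submodules}
Let $N$ be a submodule of a standard module, and $\calR$ its set of roots. Then $N\cong\bigoplus_{w\in\calR}Ap_{t(w)}$. In particular, if $N$ is finitely generated, then $\calR$ is finite.
\end{proposition}

\begin{proof}
For $w\in\Lambda$, choose $x_w\in s(w)N$ with leading word $w$ and leading coefficient $1$. By subtracting elements of $s(w)N$ with smaller leading words, we arrange that no word of $\Lambda$ other than $w$ occurs in $x_w$.

Consider the pairs $(\alpha,w)$ in which $w\in\calR$ and $\alpha$ is a string of letters, possibly empty, such that $\alpha w$ is a word. The condition on $\alpha$ depends only on $t(w)$. Hence, for fixed $w$, Lemma \ref{basis} shows that the products $\alpha p_{t(w)}$ form a basis of $Ap_{t(w)}$. By $(*)$, the element $\alpha x_w$ has leading word $\alpha w$, and these words run through $\Lambda$ without repetition. So the elements $\alpha x_w$ form a basis of $N$.

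Let $N'$ be the sum of the modules $Ax_w$ over the roots $w$ with $t(w)\in E^0$. For these roots $x_w=p_{t(w)}x_w$, so the corresponding elements $\alpha x_w$ form a basis of $N'$. The remaining elements $\alpha x_w$ give a basis of $N/N'$.

{\bf Claim}: If $w$ is a root of type $X\in C$, then $e^*x_w\in N'$ for all $e\in X$.

No word occurring in $x_w$ has a parent in $\Lambda$, since such a word is either the root $w$ or lies outside $\Lambda$. Moreover, $e^*w$ is not a child of $w$. By \eqref{action}, any word of $\Lambda$ occurring in $e^*x_w$ is therefore a child $e^*u$ of a word $u\notin\Lambda$, and so it is a root of type $r(e)$. Subtracting suitable multiples of the elements $x_{e^*u}\in N'$ from $e^*x_w$ leaves an element of $N$ in which no word of $\Lambda$ occurs. This element must be zero, and the claim follows.

Define $\theta\colon\bigoplus_{w\in\calR}Ap_{t(w)}\to N$ by $y\mapsto yx_w$ on the summand indexed by $w$. If $t(w)\in E^0$, then $\theta(\alpha p_{t(w)})=\alpha x_w$. If $t(w)=X\in C$, the claim gives $\theta(\alpha p_{t(w)})=\alpha q_Xx_w\equiv\alpha x_w$ modulo $N'$. Thus $\theta$ carries a basis to a basis. The last assertion holds because every $Ap_t$ is nonzero, by Lemma \ref{basis}.
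\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isomorphisms}
\label{sect:isomorphisms}

We now show that isomorphic standard modules have congruent weights. For a finitely generated submodule $N$ of a standard module, with set of roots $\calR$, put
$$\rho(N):=\sum_{w\in\calR}t(w)\in\Zplus T.$$
This element depends on the ordering of the words, as the following example illustrates.

\begin{example}
Let $X$, $Y$ be distinct members of $C_v$, and take $e\in X$ and $f\in Y$. In $F=Ar(e)\oplus Ar(f)$, with both generators in degree $0$, let $N=A(eg_1+fg_2)$. If the index $1$ is the larger one, the roots are $eg_1$ and the words $h^*fg_2$ for $h\in X$, so that $\rho(N)=X+\bfr(X)$. With the opposite order, $\rho(N)=Y+\bfr(Y)$. Both values are congruent to $v$.
\end{example}

The next proof shows that this is the only kind of discrepancy which can arise. We use the fact, clear from row echelon form, that the nonzero elements of an $n$-dimensional subspace of $F$ have exactly $n$ different leading words.

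\begin{lemma} \label{ties}
Let $N$ be a finitely generated submodule of $F=\bigoplus_{i\in I}Ap_{t_i}$, and fix the integers $\deg(g_i)$. Then the $\sim$-class of $\rho(N)$ does not depend on the order of $I$.
\end{lemma}

\begin{proof}
For $d\in\Z$ and $v\in E^0$, let $N_{d,v}$ be the space of degree $d$ components of those elements of $vN$ which involve no word of degree greater than $d$. For $X\in C_v$, let $N_{d,X}$ consist of the elements of $N_{d,v}$ which involve only words of type $X$. The dimensions $n_{d,t}:=\dim_K N_{d,t}$, for $t\in T$, are finite and do not depend on the order of $I$.

Now choose an order. The words in $\Lambda$ of degree $d$ and source $v$ are the leading words of $N_{d,v}$, so there are $n_{d,v}$ of them. Those of type $X$ include the leading words of $N_{d,X}$, so their number is $n_{d,X}+k_{d,X}$ for some $k_{d,X}\ge0$.

To count the roots of degree $d$, we remove from these words the children of the words of degree $d-1$ in $\Lambda$. By Definition \ref{words}, the numbers of roots of degree $d$ and of types $X$ and $v$ are, respectively,
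\begin{gather*}
n_{d,X}+k_{d,X}-\sum_{e\in X}n_{d-1,r(e)}\,,\\
n_{d,v}-\sum_{X\in C_v}(n_{d,X}+k_{d,X})-\sum_{e\in r^{-1}(v)}\bigl(n_{d-1,s(e)}-n_{d-1,X_e}-k_{d-1,X_e}\bigr).
\end{gather*}
Consequently, the sum of the types of the roots of degree $d$ has the form
\begin{equation} \label{count}
\sigma_d+\sum_{X\in C}k_{d,X}\bigl(X-s(X)\bigr)+\sum_{X\in C}k_{d-1,X}\,\bfr(X),
\end{equation}
where $\sigma_d\in\Z T$ depends only on the numbers $n_{d,t}$ and $n_{d-1,t}$. Since $\Zplus T/{\sim}$ need not be cancellative, we must also control signs. Fix $d$, and fix $X\in C_v$.

{\bf Claim 1}: There are at least $k_{d,X}$ roots of degree $d$ and type $X$.

A word in $\Lambda$ of this degree and type which is not a root has the form $eu$, where $e\in X$ and $u$ is the leading word of some $x\in N$. It is then the leading word of the degree $d$ component of $ex$, which lies in $N_{d,X}$. So there are at most $n_{d,X}$ such words, and Claim 1 follows.

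{\bf Claim 2}: There are at least $k_{d,X}$ words $u$ of degree $d$ such that $e^*u$ is a root for every $e\in X$.

Deleting all terms of type $X$ is a linear map on $N_{d,v}$ with kernel $N_{d,X}$. Its image therefore has $n_{d,v}-n_{d,X}$ leading words. These have degree $d$, source $v$, and type different from $X$, and $\Lambda$ contains only $n_{d,v}-n_{d,X}-k_{d,X}$ words of that description. So at least $k_{d,X}$ of them lie outside $\Lambda$; let $u$ be one which does. There is an element $x\in vN$, involving no word of degree greater than $d$, in which $u$ is the largest word not of type $X$. For $e\in X$, multiplication by $e^*$ shortens or annihilates the words of type $X$ in $x$, and takes every other word in $x$ to a child. Thus $e^*u$ is the leading word of $e^*x$. As $u\notin\Lambda$, the word $e^*u$ is a root. This proves Claim 2.

By Claim 1, the sums $k_X:=\sum_d k_{d,X}$ are finite. The roots supplied by the two claims, as $d$ and $X$ vary, are all distinct: those of Claim 1 have types in $C$, while a root $e^*u$ has type $r(e)$ and determines both $e$ and $u$. Hence
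$$\rho(N)=\tau+\sum_{X\in C}k_X\bigl(X+\bfr(X)\bigr)$$
for some $\tau\in\Zplus T$. It follows that
$$\rho(N)\sim\tau+\sum_{X\in C}k_X\,s(X)=\sum_{d\in\Z}\sigma_d\,,$$
where the equality comes from summing \eqref{count} over $d$ (almost all terms vanish). The last sum does not depend on the order of $I$.
\end{proof}

\begin{proposition} \label{isomorphisms}
If $F$ and $F'$ are standard modules which are isomorphic as $A$-modules, then $\wt(F)\sim\wt(F')$.
\end{proposition}

\begin{proof}
Let $(g_i)_{i\in I}$ and $(g'_i)_{i\in I'}$ be the generators of $F$ and $F'$, and let $\phi\colon F\to F'$ be an isomorphism. Its graph $N:=\{(x,\phi(x))\mid x\in F\}$ is a finitely generated submodule of the standard module $F\oplus F'$. Fix total orders on $I$ and $I'$.

For $j\in\Z$, give all the $g_i$ degree $j$ and all the $g'_i$ degree $0$. Let $\rho_j^-$ and $\rho_j^+$ be the values of $\rho(N)$ obtained by placing $I$ below $I'$ and above $I'$, respectively. Then
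$$\rho_j^-\sim\rho_j^+=\rho_{j+1}^-\,.$$
The congruence is Lemma \ref{ties}. The equality holds because the two orderings of words coincide: in both, a word of $F$ of length $l$ exceeds a word of $F'$ of length $l'$ exactly when $l+j\ge l'$. So all the $\rho_j^{\pm}$ are congruent.

Choose $m$ greater than the length of every word occurring in the elements $\phi(g_i)$ and $\phi^{-1}(g'_i)$. If the longest words in a nonzero $x\in F$ have length $l$, then by \eqref{action} all words in $\phi(x)$ have length less than $l+m$. For $j=m$, the leading word of $(x,\phi(x))$ is thus the leading word of $x$. Hence $\Lambda$ is the set of all words of $F$, the roots are the $g_i$, and $\rho_m^+=\wt(F)$. Symmetrically, $\rho_{-m}^-=\wt(F')$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The monoid $\mon{CL_K(E,C,S)}$}
\label{sect:VCL}

Propositions \ref{submodules} and \ref{isomorphisms} say that $\Gamma$ is surjective and injective when $E$ is finite and $S=\emptyset$. It remains to impose the relations (SCK2).

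\begin{theorem}[Ara and Goodearl {\cite[Theorem 4.3]{AG}}] \label{main}
For every field $K$, every separated graph $(E,C)$, and every set $S$ of finite members of $C$, the map
$$\Gamma(E,C,S)\colon M(E,C,S)\longrightarrow\mon{CL_K(E,C,S)}$$
is a monoid isomorphism. Thus $\Gamma$ is an isomorphism of functors $M\to\calV\circ CL_K$.
\end{theorem}

\begin{proof}
Naturality was noted in Definition \ref{defM}, and by Lemma \ref{finite} we may assume that $E$ is finite. Put $A=C_K(E,C)$ and $L=CL_K(E,C,S)$. Then $L=A/J$, where $J=\sum_{X\in S}Aq_XA$ satisfies $J^2=J$. For an $A$-module $P$, write $\ol P=P/JP$. We have $\ol{Ap_t}\cong Lp_t$, so $\Gamma$ sends the class of $\wt(F)$ to $[\ol F]$ for each standard module $F$.

{\bf Claim 1}: $Lp_t=0$ if and only if $t\in S$.

Only one implication needs proof. Take a vector space $V_v$ of countably infinite dimension for each vertex $v$. For each $X\in C_v$, choose a decomposition $V_v=W_X\oplus\bigoplus_{e\in X}W_e$ in which every $W_e$ is infinite dimensional, and $W_X=0$ exactly when $X\in S$. Let $e\in X$ act as an isomorphism $V_{r(e)}\to W_e$, and let $e^*$ act as its inverse on $W_e$ and as zero on the other summands of this decomposition. Then $\bigoplus_vV_v$ is an $L$-module on which $p_v$ has image $V_v$ and $p_X$ has image $W_X$.

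{\bf Claim 2}: $\Gamma$ is surjective.

A finitely generated projective $L$-module $Q$ embeds in $\ol F$, where $F=A^n$ for some $n$. The module $F$ is standard, since $A=\bigoplus_vAv$. Let $N\subseteq F$ be the inverse image of $Q$. Then $JF=J^2F\subseteq JN\subseteq JF$, whence $Q\cong N/JF=\ol N$. By Proposition \ref{submodules}, $Q$ is a direct sum of modules $Lp_t$. Only finitely many summands are nonzero, because $Q$ is finitely generated. So $[Q]$ lies in the image of $\Gamma$.

{\bf Claim 3}: $\Gamma$ is injective.

Let $F$ and $F'$ be standard modules with $\ol F\cong\ol{F'}$. As $F$ is projective, the isomorphism lifts to a map $\phi\colon F\to F'$, and $F'=\phi(F)+JF'$. The module $F'$ is finitely generated, and $JF'$ is a sum of homomorphic images of modules $Aq_X$ with $X\in S$. Hence $\phi$ extends to a surjection $\psi\colon F\oplus D\to F'$, where $D$ is a standard module whose summands have types in $S$. This surjection splits, so
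$$F\oplus D\cong F'\oplus D',\qquad D':=\ker\psi.$$
Since $\ol D=0$, the map induced by $\psi$ modulo $J$ is the given isomorphism, and the splitting then forces $\ol{D'}=0$. The module $D'$ is finitely generated, so by Proposition \ref{submodules} we may take it to be standard. By Claim 1, its summands have types in $S$. Proposition \ref{isomorphisms} now gives
$$\wt(F)+\wt(D)\sim\wt(F')+\wt(D').$$
Both $\wt(D)$ and $\wt(D')$ vanish in $M(E,C,S)$, so $\wt(F)$ and $\wt(F')$ have the same class there.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heredity and realization}
\label{sect:hereditary}

Ara and Goodearl prove that $L=CL_K(E,C,S)$ is hereditary by a transfinite sequence of universal constructions and a theorem of Bergman and Dicks \cite{BD}. Derivations, which underlie the method of \cite{BD}, can be written down by hand in the present case. The graph is arbitrary in this section, and we work in the category of those $L$-modules $P$ for which $LP=P$, that is, $P=\bigoplus_vvP$.

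\begin{theorem}[{\cite[Theorem 3.7]{AG}}] \label{hereditary}
Every submodule of a projective left or right module over $L=CL_K(E,C,S)$ is projective. Moreover, the unitization $L^\sim=K\oplus L$ is a hereditary ring.
\end{theorem}

\begin{proof}
The involution $e\leftrightarrow e^*$ allows us to consider left modules only. Up to equivalence, an extension of a module $Q$ by a module $U$ is the vector space $U\oplus Q$, with the vertices acting diagonally and each letter $a$ acting by
$$a(x,y)=(ax+\partial_a(r(a)y),\,ay)$$
for some linear map $\partial_a\colon r(a)Q\to s(a)U$. For an arbitrary family of such maps, (V) and (E) hold, while (SCK1) amounts to
\begin{equation} \label{derivation}
\partial_{e^*}(fy)=-e^*\partial_f(y)\qquad(e,f\in X\in C,\ y\in r(f)Q).
\end{equation}
Relation (SCK2) is then automatic. Indeed, for $X\in S$ the operator $q_X$ is idempotent, and its square is zero because it induces zero on both $U$ and $Q$.

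By (SCK1), each edge $f$ acts injectively on $r(f)Q$, and we can write $s(X)Q=Q_X\oplus\bigoplus_{f\in X}fQ$ for some subspace $Q_X$. So in solving \eqref{derivation}, the maps $\partial_e$ and the restrictions $\partial_{e^*}|_{Q_{X_e}}$, for $e\in E^1$, can be chosen freely and determine the solution. Now let $\pi\colon U\to U'$ be a surjective homomorphism, and let $(\partial'_a)$ describe an extension of $Q$ by $U'$. Lifting the freely chosen linear maps through $\pi$, we obtain a solution $(\partial_a)$ with $\pi\partial_a=\partial'_a$ for all $a$. Thus $\Ext^1(Q,U)\to\Ext^1(Q,U')$ is surjective.

If $N$ is a submodule of a projective module $P$, there is an exact sequence
$$\Hom(P,-)\longrightarrow\Hom(N,-)\longrightarrow\Ext^1(P/N,-)\longrightarrow0.$$
The first and third functors preserve surjections, hence so does the second. Therefore $N$ is projective.

Finally, let $H$ be a left ideal of $L^\sim$. If $H\subseteq L=\bigoplus_vLv$, then by the above $H$ is a summand of a direct sum of modules $Lv=L^\sim v$, and so is projective over $L^\sim$. Otherwise $1-x\in H$ for some $x\in L$. Choose a finite sum $u$ of distinct vertices with $ux=x$. Then $1-u=(1-u)(1-x)\in H$, so $H=L^\sim(1-u)\oplus(H\cap Lu)$ is projective by the previous case.
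\end{proof}

\begin{corollary}[{\cite[Corollary 4.5]{AG}}] \label{realization}
Let $M$ be an abelian monoid which is conical, that is, $a+b=0$ implies $a=b=0$. Then $M\cong\mon{L_K(E,C)}$ for a separated graph $(E,C)$ in which all members of $C$ are finite, and $L_K(E,C)$ is hereditary.
\end{corollary}

\begin{proof}
As in \cite[Proposition 4.4]{AG}, we encode a presentation of $M$ in a graph. Take a vertex $v_a$ for each nonzero $a\in M$. (For $M=0$ this is the empty graph, whose algebra is zero.) For each pair $(a,b)$ of nonzero elements we have $a+b\ne0$, and we include in $C$ a set of two new edges, $v_{a+b}\to v_a$ and $v_{a+b}\to v_b$. Then $M(E,C,C)$ is presented by the generators $v_a$ and the relations $v_{a+b}=v_a+v_b$, so it is isomorphic to $M$. Apply Theorems \ref{main} and \ref{hereditary}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
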